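\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lm}{\lambda_{\mathrm{m}}}

\begin{document}

\title{Strong and Weak Chaos in Unsynchronized Networks with Time-delayed Couplings:\\ An Exact Characteristic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In delay-coupled networks, the sign of the sub-Lyapunov exponent $\lambda_0$ separates strong from weak chaos. For a single unit, the dependence of the maximal exponent $\lm$ on the delay time $\tau$ has been explained by a linear model with multiplicative noise. We treat this model on networks whose units fluctuate independently. We derive an explicit characteristic equation whose root bounds $\lm$ for every topology, every set of sub-Lyapunov exponents and all delays. We prove that the root is the exact exponent of large, locally tree-like networks. For identical units with $d$ inputs and noise intensity $D$, one law covers strong chaos and the whole transition region: $\lm(\lm-\lambda_0)\,\tau\to D\,(1+\cosh w)$, where $\sinh w-w=\ln d$. In the transition region the law extends to non-Gaussian fluctuations. We also obtain the limit of $\lm\tau$ in weak chaos. Finally, we show that in strong chaos a finite network approaches its largest sub-Lyapunov exponent exponentially fast if one unit attains it, and only like $1/\tau$ otherwise.
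\end{abstract}

\maketitle

\section{Introduction}

Networks of nonlinear units, from neurons to semiconductor lasers, often exchange signals whose travel time exceeds the internal time scales of the units. Such delays can generate high-dimensional chaos \cite{Soriano,Wernecke}. Its most basic measure is the maximal Lyapunov exponent (LE) $\lm$, and one would like to know how $\lm$ depends on the units, the delays and the topology.

For long delays $\tau$ there are two regimes \cite{Lepri,H11}. They are distinguished by the sub-LE $\lambda_0$, the growth rate of the linearization without its delay term. In strong chaos, $\lambda_0>0$, the maximal LE tends to $\lambda_0$. In weak chaos, $\lambda_0<0$, it is of order $1/\tau$. Heiligenthal \emph{et al.}~\cite{H13} developed this picture for lasers. They obtained $\lm\tau\to\ln C$ in weak chaos, with an undetermined $C$. Their simulations of one laser showed exponential convergence in strong chaos and $\lm\tau\sim\sqrt\tau$ at the transition. For small networks they observed that the largest sub-LE selects the regime. Multiple delays were studied further in \cite{DHuys}.

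The scaling laws were traced to the fluctuations of the linearized equations by J\"ungling and Kinzel \cite{JK} and by J\"ungling, D'Huys and Kinzel \cite{JDK}. These authors reproduced them with a linear delay equation with multiplicative noise and derived limit expressions, among them a digamma expression for weak chaos. Their model describes one unit, or a completely synchronized network. However, complete synchronization is unstable in strong chaos, and the eigenvalue gap it requires is hardest to achieve near the transition \cite{H11,H13}. To our knowledge, no formula for $\lm$ is available for unsynchronized networks.

In this paper we derive such a formula for the stochastic model. It holds at every delay, so it contains strong chaos, weak chaos and the transition as limits.

Several earlier ideas enter. Lyapunov vectors of delay systems are known to be related to growing interfaces and directed polymers \cite{Pazo}. For coupled maps without delay, $\lm$ has been approximated by polymers on trees \cite{DS,LPR,CP}, in connection with Daido's coupling sensitivity of chaos \cite{Daido,ZAP}. Without delays our model is the parabolic Anderson model \cite{CMS}. A unidirectional chain is the polymer of O'Connell and Yor \cite{OY}, whose free energy and moment exponents were computed in \cite{MO,Jan}. The ratio of Gamma functions used below appears in Janjigian's formula for a homogeneous chain \cite{Jan}. Our contribution is the step from a chain to branching networks with loops, delays and unequal units, and the scaling laws that follow from it.

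In Sec.~II we define the model and state the characteristic equation. Section~III provides two estimates for a chain of units, and Sec.~IV uses them to prove the statement for networks. In Sec.~V we derive the scaling with the delay time and the number of inputs. There we also treat small networks, unequal sub-LEs, non-Gaussian fluctuations and coupling phases.

\section{The stochastic network model and its Lyapunov exponents}

\subsection{The model}

We consider a strongly connected directed network of $N$ units with at least one link. Self-feedbacks and multiple links are allowed. A link $e:j\to i$ has a strength $\kappa_e>0$ and a delay $\tau_e>0$. The perturbation of unit $i$ obeys
\begin{equation}
\dot x_i=\bigl[\lambda_{0,i}+\sqrt{2D}\,\dot W_i(t)\bigr]x_i+\sum_{e:j\to i}\kappa_e\,x_j(t-\tau_e),
\label{model}
\end{equation}
where $D>0$ and the $W_i$ are independent standard Wiener processes. For one unit with one link this is the model of \cite{JK,JDK}. We read Eq.~\eqref{model} in the Stratonovich sense, i.\,e., in its variation-of-constants form with
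\[
U_i(t,s)=\exp\bigl\{\lambda_{0,i}(t-s)+\sqrt{2D}\,[W_i(t)-W_i(s)]\bigr\}.
\]
Thus $\lambda_{0,i}$ is the sub-LE of unit $i$, and $D$ measures its finite-time fluctuations. We write $\lambda_*=\max_i\lambda_{0,i}$.

Let $\mathcal U(t)$ be the evolution operator on continuous histories with the supremum norm, and let $\E$ denote the noise average. By the subadditive ergodic theorem \cite{Kingman}, almost surely and in the mean,
\begin{equation}
\lm=\lim_{t\to\infty}\frac{\ln\|\mathcal U(t)\|}{t}=\inf_{t>0}\frac{\E\ln\|\mathcal U(t)\|}{t}.
\label{defLE}
\end{equation}
The evolution preserves positivity. Hence every strictly positive history grows with the rate $\lm$, this rate is nondecreasing in all $\kappa_e$ and $\lambda_{0,i}$, and $\lm\ge\lambda_*$.

Large networks are specified by a \emph{pattern}, which is itself a finite network. A network is \emph{built on} the pattern if it is obtained as follows. Each unit of the pattern is replaced by the same number of copies, which we call the units of that type. Each link is replaced by a one-to-one matching between the copies of its two ends. All parameters are inherited, and every copy has its own noise.

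A sequence of such networks is \emph{tree-like} if, for every $n$, the following holds for a fraction of units that tends to one: the paths of at most $n$ links which lead backwards from the unit end at pairwise different units. Independent random matchings have this property with high probability. (If the network falls apart, one keeps its most tree-like component.) For example, the pattern of one unit with $d$ self-feedbacks generates random networks with $d$ inputs and $d$ outputs per unit. For $d=1$ it generates unidirectional rings.

\subsection{The characteristic equation}

For $0<q\le1$ and $u>0$ let
\begin{equation}
g_q(u)=\frac{\Gamma(u-q/2)}{\Gamma(u+q/2)},
\end{equation}
with $g_q(u)=\infty$ for $u\le q/2$. We define the matrix
\begin{equation}
M_{ij}(q,\lambda)=g_q\!\left(\frac{\lambda-\lambda_{0,i}}{2D}\right)\sum_{e:j\to i}\left(\frac{\kappa_e\,\e^{-\lambda\tau_e}}{2D}\right)^{q}.
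\label{matrix}
\end{equation}
As $\lambda$ increases from $\lambda_*+Dq$ to infinity, its spectral radius $\rho$ decreases continuously and strictly from infinity to zero. We can therefore define $\lambda(q)$ and $\Lambda$ by
\begin{equation}
\rho\bigl[M(q,\lambda(q))\bigr]=1,\qquad \Lambda=\inf_{0<q\le1}\lambda(q).
\label{char}
\end{equation}
A network built on a pattern has the same $\Lambda$ as the pattern, because the positive eigenvector of $M$ carries over to the copies.

Our main result consists of two statements, valid for all values of the parameters.
\begin{itemize}
\item[(A)] \emph{Every network satisfies $\lm\le\Lambda$.}
\item[(B)] \emph{Along every tree-like sequence of networks built on a given pattern, $\lm\to\Lambda$.}
\end{itemize}
In (B) the long-time limit is taken first, at finite $N$. Together, the statements show that $\Lambda$ is the supremum of $\lm$ over all networks built on the pattern.

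\subsection{Routes of a perturbation}

Iterating the variation-of-constants formula expresses $x_i(t)$ as a sum over routes. We count time backwards from $t$ and call $T$ the \emph{age} of the instant $t-T$.

A \emph{path} $\pi$ starts at $i$ and follows $n\ge0$ links against their direction. Its total delay is $\tau_\pi$. A \emph{route} along $\pi$ stays for some time on each of the $n+1$ units it visits, and spends the time $\tau_e$ on each link. Its weight is the product of the factors $U_j$ for its stays and $\kappa_e$ for its links. Let $V_\pi(T)$ be the weight of the routes of duration $T$, integrated over the first $n$ stay times. We use three properties.

(i) With zero history and a source $F(t)$ added to every unit, the solution is $x_i(t)=\sum_\pi\int V_\pi(T)F(t-T)\,\dd T$. Moreover, $\sum_\pi V_\pi(t)\le\|\mathcal U(t)\|$, since the sum is part of the solution with history one.

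(ii) A route which is on a unit at the age $T$ splits there uniquely into two routes. The weight factorizes, and the noise before this age is independent of the noise beyond it.

(iii) For a fixed set of routes, the mean logarithm of the integrated weight is at least the logarithm of its noise-free value. This is Jensen's inequality, since the noise in the exponent has mean zero.

In Secs.~III and IV we choose the unit of time such that $2D=1$.

\section{Single chain of units}

Consider $n$ units with independent standard Wiener processes $B_1,\dots,B_n$ and damping rates $u_k>0$. For $s>0$ define
\begin{equation}
Z(s)=\int\prod_{k=1}^n\e^{B_k(s_k)-B_k(s_{k-1})-u_k(s_k-s_{k-1})}\prod_{k=1}^{n-1}\dd s_k ,
\label{chain}
\end{equation}
where $0=s_0<s_1<\dots<s_n=s$. We put $Z=0$ for $s\le0$ and $J(r)=\int_r^{r+1}Z(s)\,\dd s$.

We need the following theorem of O'Connell and Yor \cite[Thm.~5]{OY}, combined with Dufresne's identity; see \cite[Thm.~3.3]{SV}, with time reversed. Let $B,B'$ be independent standard Wiener processes, let $\theta>0$, and set
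\[
R(r)=\ln\int_r^\infty\e^{B(s)-B(r)+B'(s)-B'(r)-\theta(s-r)}\,\dd s .
\]
Then $\e^{-R(0)}$ has the Gamma distribution with shape $\theta$ and scale one. Furthermore, $\tilde B(r)=B(r)+R(r)-R(0)$, $r\ge0$, is a standard Wiener process independent of $R(0)$.

With a further independent Wiener process $B$ and $\mu>0$, let
\[
Q_\mu=\int_0^\infty Z(s)\,\e^{B(s)-\mu s}\,\dd s .
\]
We apply the theorem with $B'=B_n$ and $\theta=u_n+\mu$. The integral over $s_n$ at fixed $s_{n-1}=r$ equals $\e^{R(0)}\e^{\tilde B(r)-\mu r}$. So $Q_\mu$ is $\e^{R(0)}$ times an independent copy of the same quantity for $n-1$ units. By induction it is a product of independent inverse Gamma variables, and
\begin{equation}
\E\,Q_\mu^q=\prod_{k=1}^n g_q(u_k+\mu-q/2).
\label{burke}
\end{equation}
We now remove the auxiliary process $B$, at a cost which does not depend on $n$.

\paragraph{Upper estimate.} Take $\mu=q/2$ and $r\ge0$. Then
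\[
Q_\mu\ge J(r)\;\e^{B(r)-\mu r}\min_{0\le s\le1}\e^{B(r+s)-B(r)-\mu s}.
\]
The three factors are independent, and the $q$-th moment of the second is one. Hence
\begin{equation}
\E\,J(r)^q\le C_q\prod_{k=1}^n g_q(u_k),
\label{up}
\end{equation}
where $C_q$ depends only on $q$. This also holds for $r<0$, where $J(r)\le J(0)$.

\paragraph{Lower estimate.} Fix $0<\delta\le1$ and take $\mu=q/2+\delta$. Let $J^*$ be the maximum of $J(r)$ over any shifted lattice $r\in r_0+\mathbb Z$. It is attained, because $u_k>0$ makes $Z$ almost surely integrable. Every unit interval is covered by two intervals of the lattice, so
\[
Q_\mu\le J^*\,\Xi,\qquad \Xi=2\sum_{l=0}^\infty\max_{l\le s\le l+1}\e^{B(s)-\mu s},
\]
with $\Xi$ independent of $J^*$. For $p=\max(q,\delta)\le1$ we have $p(\mu-p/2)\ge\delta^2/2$, and thus
\[
\E\,\Xi^p\le\frac{2\,\E\max_{0\le s\le1}\e^{B(s)}}{1-\e^{-\delta^2/2}}=:K_\delta .
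\]
It follows that $(\E\,\Xi^q)^{1/q}\le K_\delta^{1/\delta}=:1/c_\delta$. Equation~\eqref{burke} now gives
\begin{equation}
\E\,(J^*)^q\ge c_\delta^{\,q}\prod_{k=1}^n g_q(u_k+\delta)
\label{low}
\end{equation}
for all $0<q\le1$, with the same constant $c_\delta$. Both sides may be infinite.

\section{Networks with time-delayed couplings}

For a trial growth rate $\lambda>\lambda_*$ we write $u_i=\lambda-\lambda_{0,i}$ and $\hat\kappa_\pi=\prod_{e\in\pi}\kappa_e\e^{-\lambda\tau_e}$. Then
\begin{equation}
\e^{-\lambda T}V_\pi(T)=\hat\kappa_\pi\,Z_\pi(T-\tau_\pi),
\label{pathchain}
\end{equation}
where $Z_\pi$ is the integral \eqref{chain} for the units along $\pi$. Each noise is shifted by the delays accumulated before the unit is reached.

\subsection{Upper bound for arbitrary networks}

A path may visit a unit repeatedly, and then the noises in $Z_\pi$ are dependent. This is handled by Kahane's inequality \cite{Kahane}, \cite[Thm.~2.1]{RV}. If $H$ and $H'$ are centered Gaussian vectors with equal variances and $\E H_aH_b\ge\E H'_aH'_b$ for all $a,b$, then
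\[
\E\Bigl(\sum_a p_a\e^{H_a}\Bigr)^q\le\E\Bigl(\sum_a p_a\e^{H'_a}\Bigr)^q
\]
for $p_a\ge0$ and $0<q\le1$. By Riemann sums it extends to our integrals.

Consider two routes along the same path. The covariance of their noise exponents is the time during which they are on the same unit. If each visit had its own noise, it would be the time during which they are at the same position of the path, which is not larger. The variances agree, since the stays of one route do not overlap. Hence Eq.~\eqref{up} holds for every path, including those with repetitions.

Fix $q$ and $\lambda>\lambda(q)$. Let $x$ be the solution with zero history and the source $F(t)=\e^{\lambda t}$ on $[0,1]$, $F=0$ elsewhere. It is strictly positive for $t>0$ and solves Eq.~\eqref{model} for $t>1$, so it grows with the rate $\lm$. Using (i), Eqs.~\eqref{up} and \eqref{pathchain}, and $(\sum y)^q\le\sum y^q$, we find
\begin{equation}
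\E\bigl[\e^{-\lambda t}x_i(t)\bigr]^q\le C_q\sum_{n\ge0}\sum_j(M^n)_{ij}\,g_q(u_j).
\end{equation}
The right side is independent of $t$, and it is finite because $\rho(M)<1$.

For $t-\tau_{\max}\le s\le t$ we have $x_i(s)\le x_i(t)/U_i(t,s)$, and the law of $\max_s1/U_i(t,s)$ does not depend on $t$. Therefore $\e^{-\lambda t}$ times the norm of the history at time $t$ is bounded in probability. This excludes $\lm>\lambda$. Letting $\lambda\downarrow\lambda(q)$ and minimizing over $q$ proves (A).

\subsection{Lower bound for the infinite tree}

If $\Lambda=\lambda_*$, then (B) follows from (A) and $\lm\ge\lambda_*$. So we assume $\Lambda>\lambda_*$.

We fix a type $o$ and unfold the pattern into a tree. Its units are the paths starting from $o$, each with its own noise. Let $V^o(T)$ be the sum of $V_\pi(T)$ over the paths which end on type $o$, including the empty path, and let $f(T)=\E\ln V^o(T)$. We show that, for integer $T$,
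\begin{equation}
\limsup_{T\to\infty}f(T)/T\ge\Lambda .
\label{tree}
\end{equation}

Routes that reach the same unit at different ages share its noise, so their weights do not form a branching process. We obtain one by retaining a single arrival window for each long path.

Choose $\lambda$ and $0<\delta\le1$ with $\lambda_*<\lambda<\lambda+\delta\le\Lambda$. For an integer $\ell\ge1$, let $P$ be the set of paths from $o$ which end at their $\ell$-th return to type $o$. No such path is an initial piece of another.

For $\pi\in P$, let $J_\pi$ be the function $J$ of the chain formed by all units of $\pi$ except the last. Then $\hat\kappa_\pi J_\pi(T-1-\tau_\pi)$ is the damped weight that arrives at the last unit at ages in $[T-1,T]$. Let $T_\pi\ge1$ be the smallest integer that maximizes it, and call the maximum $\hat\kappa_\pi J_\pi^*$. With $B$ the noise of the last unit as a function of the age, we set
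\begin{align*}
\zeta_\pi&=\min_{0\le s\le1}\e^{B(T_\pi)-B(T_\pi-s)-u_os},\\
A_\pi&=\hat\kappa_\pi J^*_\pi\zeta_\pi\le\e^{-\lambda T_\pi}V_\pi(T_\pi).
\end{align*}
The factor $\zeta_\pi\le1$ is independent of $J_\pi^*$. Its law does not depend on $\pi$, and $\E\zeta_\pi^q\ge\exp(q\,\E\ln\zeta_\pi)$ with a finite exponent.

Next we estimate the moments of the family $(A_\pi)$. At $\lambda(q)$, conjugation with the positive eigenvector turns $M$ into a finite irreducible stochastic matrix. Its Markov chain returns to $o$ with probability one. Hence the products $\hat\kappa_\pi^q\prod g_q(u_i)$, taken over all units of $\pi$ but the last and evaluated at $\lambda(q)$, sum to one over $P$.

Since $\lambda+\delta\le\lambda(q)$, each factor $g_q(u_i+\delta)$ in Eq.~\eqref{low} is at least the corresponding factor at $\lambda(q)$. Also, $\hat\kappa_\pi$ is at least $\e^{\delta\tau_{\min}\ell}$ times its value at $\lambda(q)$. With $c=c_\delta\exp(\E\ln\zeta_\pi)$ and $\ell$ large enough, we obtain
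\begin{equation}
\sum_{\pi\in P}\E A_\pi^q\ge\bigl(c\,\e^{\delta\tau_{\min}\ell}\bigr)^q\ge2^q
\quad\text{for all }0<q\le1 .
\label{super}
\end{equation}

The ages $T_\pi$ do not depend on the noises of the end units, and $A_\pi$ uses the noise of its end unit only up to the age $T_\pi$. So the subtrees rooted at the end units, with their noises beyond the ages $T_\pi$, are independent copies of the whole tree. They are also independent of the family $(A_\pi,T_\pi)$. We repeat the construction in each of them. This assigns to each word $v=\pi_1\pi_2\cdots\pi_k$ a product $A_v$ of weights and an integer age. Different words are different paths, so (ii) gives
\begin{equation}
\sum_{v\ne\emptyset}A_v\le\sum_{T=1}^\infty\e^{-\lambda T}V^o(T).
\label{sum}
\end{equation}

The left side diverges with positive probability. If $P$ has at least two elements, this follows from Eq.~\eqref{super} by the criterion proved in the appendix. If $P$ has one element, we apply Eq.~\eqref{up} with $u_k/2$ in place of $u_k$. For $q<\min_k u_k$ it shows that $\E J_\pi(r)^q$ decays exponentially in $r$, so $\E A_\pi^q<\infty$. Letting $q\to0$ in Eq.~\eqref{super} then gives $\E\ln A_\pi\ge\ln2$, and the law of large numbers applies.

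Finally, let us shift the white noises by functions of total $L^2$ norm $h$. The exponent of any route of duration $T$ changes by at most $h\sqrt T$, and so does $\ln V^o(T)$. The Gaussian concentration inequality \cite{Ledoux} therefore yields
\[
\mathrm{Prob}\bigl[\ln V^o(T)\ge f(T)+\varepsilon T\bigr]\le\e^{-\varepsilon^2T/2}.
\]
If $\limsup f(T)/T<\lambda$, the Borel--Cantelli lemma would make the right side of Eq.~\eqref{sum} almost surely finite, a contradiction. Letting $\lambda\uparrow\Lambda$ proves Eq.~\eqref{tree}.

\subsection{Large finite networks}

In a finite network, long routes necessarily revisit units. We therefore apply the tree estimate on successive time intervals of a fixed length $T$.

There are finitely many closed paths $\pi$ at $o$ in the pattern with $\tau_\pi<T$. Starting from a unit $i$ of type $o$, each of them defines a path in the network, with weight $V_{i,\pi}(T)>0$ and end unit $\pi(i)$. The map $i\mapsto\pi(i)$ is a permutation, since it is a composition of matchings. We write $V_i^o(T)=\sum_\pi V_{i,\pi}(T)$.

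We call $i$ good if its backward paths of at most $T/\tau_{\min}$ links end at different units. The weights $V_{i,\pi}(T)$ of a good unit have the same joint law as on the tree. For good units we put $p_{i,\pi}=V_{i,\pi}(T)/V_i^o(T)$, whose mean $\bar p_\pi$ does not depend on $i$. For the other units we put $p_{i,\pi}=\bar p_\pi$. By (ii) and the concavity of the logarithm,
\begin{align}
\E\ln V^o_i(T+T')\ge{}&\E\sum_\pi p_{i,\pi}\ln\frac{V_{i,\pi}(T)}{p_{i,\pi}}\nonumber\\
&+\sum_\pi\bar p_\pi\,\E\ln V^o_{\pi(i)}(T').
\end{align}
For a good unit, the first term equals $f(T)$. For the others it is at least $-C_T$ by (iii), where $C_T$ depends only on $T$ and the pattern.

We average over $i$. Because the maps $\pi$ are permutations, the second term becomes the average of $\E\ln V_i^o(T')$. Iteration, together with (i) and Eq.~\eqref{defLE}, gives
\begin{equation}
\lm\ge\frac{(1-\varepsilon)f(T)-\varepsilon\,C_T}{T},
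\end{equation}
where $\varepsilon$ is the fraction of units of type $o$ that are not good. Along a tree-like sequence $\varepsilon\to0$, so $\liminf\lm\ge f(T)/T$ for every $T$. With Eq.~\eqref{tree} and (A), this proves (B).

\section{Strong and weak chaos}

From now on all delays equal $\tau$. Except in Sec.~V\,C, all units have the same sub-LE $\lambda_0$. Let $d\ge1$ be the spectral radius of the adjacency matrix, which counts the links between each pair of units. If all units have the same number of inputs, $d$ is this number. In the limits $\tau\to\infty$ we keep $D$, the pattern and the strengths $\kappa_e$ fixed.

\subsection{Scaling with the delay time}

For equal strengths $\kappa_e=\kappa$, Eq.~\eqref{char} reduces to
\begin{align}
\Lambda\tau&=\ln\frac{\kappa}{2D}+h_d\!\left(\frac{\Lambda-\lambda_0}{2D}\right),\label{scalar}\\
h_d(u)&=\inf_{0<q\le1}\frac{\ln d+\ln g_q(u)}{q}.\label{hd}
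\end{align}
To see this, note that $-q^{-1}\ln g_q(u)$ is the mean of the digamma function $\psi$ over $[u-q/2,u+q/2]$. Since $\psi$ is concave, $h_1=-\psi$, in agreement with the free energy of a chain \cite{MO}. For $d>1$ the quotient in Eq.~\eqref{hd} diverges for $q\to0$ and $q\to2u$, locally uniformly in $u$. In both cases $h_d$ is continuous and nonincreasing, and it diverges for $u\to0$. Hence Eq.~\eqref{scalar} has one root. A rate $\lambda$ exceeds this root exactly if $\rho[M(q,\lambda)]<1$ for some $q$, so the root is $\Lambda$.

For $u\le1/2$ we substitute $q=2u\tanh(v/2)$ with $v>0$. The recursion of the Gamma function gives $g_q(u)=\e^{v}g_q(u+1)$. Since $|\psi|<1$ on $[1,2]$, we obtain
\begin{equation}
\Bigl|h_d(u)-\frac{c_d}{u}\Bigr|\le1,\qquad c_d=\inf_{v>0}\frac{\ln d+v}{2\tanh(v/2)}.
\label{small}
\end{equation}
The derivative of the last quotient has the sign of $\sinh v-v-\ln d$. Therefore
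\begin{equation}
c_d=\frac{1+\cosh w}{2},\qquad \sinh w-w=\ln d .
\label{kepler}
\end{equation}

\paragraph{Strong chaos and the transition.} Let $\tau\to\infty$ with $\liminf\lambda_0\ge0$. Thus $\lambda_0$ may be a positive constant, or it may tend to zero from either side at any rate. Then $u=(\Lambda-\lambda_0)/2D\to0$. Otherwise the left side of Eq.~\eqref{scalar} would diverge along a subsequence on which the right side is bounded above. Multiplying Eq.~\eqref{scalar} by $2Du$ and using Eq.~\eqref{small}, we arrive at
\begin{equation}
\boxed{\;\Lambda\,(\Lambda-\lambda_0)\,\tau\;\longrightarrow\;D\,(1+\cosh w).\;}
\label{law}
\end{equation}
The limit does not contain $\kappa$. By monotonicity it also holds for unequal $\kappa_e$. The topology thus enters only through $d$. For $d=1,2,3$ the factor $1+\cosh w$ is $2$, about $3.45$ and about $4.05$.

At $\lambda_0=0$ we obtain $\Lambda\tau\simeq\sqrt{2Dc_d\,\tau}$. This is the square-root law of \cite{H13}, now for networks and with its amplitude. For fixed $\lambda_0>0$ we obtain
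\begin{equation}
\Lambda-\lambda_0\simeq\frac{2Dc_d}{\lambda_0\,\tau},
\label{strong}
\end{equation}
in contrast to the exponential convergence of a single unit. Equation~\eqref{strong} has the form of Daido's law $1/|\ln\epsilon|$ \cite{Daido}, with the effective coupling $\epsilon=\e^{-\lambda_0\tau}$.

\paragraph{Weak chaos.} For fixed $\lambda_0<0$, comparing the two sides of Eq.~\eqref{scalar} at small positive and negative rates shows that $\Lambda\to0$. Hence
\begin{equation}
\Lambda\tau\to\ln C=\ln\frac{\kappa}{2D}+h_d\!\left(\frac{|\lambda_0|}{2D}\right).
\label{weak}
\end{equation}
This determines the multiplier $C$ of \cite{H13} for our networks. Near the transition, $\ln C$ diverges like $2Dc_d/|\lambda_0|$.

\subsection{Dependence on the number of inputs}

In \cite{H13} networks are compared at a constant accumulated input strength $\sigma$. With $\kappa=\sigma/d$ and $u=|\lambda_0|/2D$, Eq.~\eqref{weak} reads
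\[
\ln C=\ln\frac{\sigma}{2D}+\inf_{0<q\le1}\Bigl[\frac{1-q}{q}\ln d+\frac{\ln g_q(u)}{q}\Bigr].
\]
This is nondecreasing in $d$, even at a fixed sub-LE. For $\lambda_0<-D$ the choice $q=1$ gives $C\le\sigma/(|\lambda_0|-D)$ for all $d$. For $-D<\lambda_0<0$ only $q<2u<1$ contributes, and the last term is at least $-\psi(2u)$. Taking $q$ close to $2u$ for the upper bound, we find
\begin{equation}
\frac{\ln C}{\ln d}\to\frac{D}{|\lambda_0|}-1\qquad(d\to\infty).
\end{equation}
In this range any $\sigma>0$ produces a positive exponent when it is spread over enough inputs.

The order of magnitude in Eq.~\eqref{law} does not require a large or tree-like network. Consider any fixed network in which each unit has $d$ inputs, from $d$ different other units. This includes the mutually coupled pair and all-to-all coupling. Let $\chi_n$ be the mean of the largest of $n$ independent standard normal variables. For fixed $\lambda_0\ge0$ and $\tau\to\infty$, we show that
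\begin{equation}
\frac{D\chi_{d+1}^2}{2}-o(1)\le\lm(\lm-\lambda_0)\,\tau\le2Dc_d+o(1).
\label{both}
\end{equation}
Both constants are asymptotic to $D\ln d$ for large $d$.

The upper bound follows from $\lambda_0\le\lm\le\Lambda$. For the lower bound we set $2D=1$ and divide the ages into periods of length $\tau+1+s$. In each period we compare the current unit and its $d$ inputs, and select the one with the largest noise increment during the last $s$ time units. During the first $\tau+1$ time units the route either stays, or crosses the required link after a stay of at most one time unit.

The selection is independent of the noise in this first part. By (iii), the first part contributes at least $-K$ to the mean logarithmic weight, with $K=\max_e|\ln\kappa_e|$. Thus
\[
\lm(\tau+1+s)\ge\lambda_0s+\chi_{d+1}\sqrt s-K
\]
for all $s>0$. This forces $\lm>\lambda_0$, and optimizing over $s$ gives
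\begin{equation}
(\lm-\lambda_0)\,[\lm(\tau+1)+K]\ge\chi_{d+1}^2/4 .
\label{greedy}
\end{equation}
Since $\lm-\lambda_0\to0$, Eq.~\eqref{both} follows.

\subsection{Units with different sub-Lyapunov exponents}

For any fixed network with fixed sub-LEs, the following holds as $\tau\to\infty$.
\begin{itemize}
\item[(a)] If $\lambda_*<0$, then $\lm=O(1/\tau)$.
\item[(b)] If $\lambda_*>0$ is attained by at least two units, then $(\lm-\lambda_*)\,\tau$ stays between two positive constants.
\item[(c)] If $\lambda_*>0$ is attained by one unit only, then $0\le\lm-\lambda_*\le K\e^{-\gamma\tau}$ for some $K,\gamma>0$.
\end{itemize}
Within the model, this proves the observation of \cite{H13} that the largest sub-LE selects the regime, and it adds the speed of convergence. We again set $2D=1$. The letter $K$ denotes constants that are independent of $\tau$ and $t$.

The upper bounds in (a) and (b) follow from (A) and Eqs.~\eqref{strong} and \eqref{weak}, after raising all sub-LEs and strengths to their maxima. For the lower bound in (a), we apply (iii) to the routes which cross one link in each period $\tau+1$. For (b), we repeat the derivation of Eq.~\eqref{greedy} with a choice between two units of sub-LE $\lambda_*$. We allow the time $N(\tau+1)$ for the transfer, with stays of at most one time unit on the way. The result is $(\lm-\lambda_*)[\lm N(\tau+1)+K]\ge\chi_2^2/4$.

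For (c), let unit 1 attain $\lambda_*$, and let $\Delta>0$ be the minimum of $\lambda_*$ and the gaps $\lambda_*-\lambda_{0,j}$, $j\ne1$. We take the solution $x$ generated by the source $F=1$ on $[0,1]$ and divide each route weight by $U_1(t,0)$. Apart from the factors $\kappa_e$, this leaves $\e^H$ with a Gaussian $H$. Let $\Theta$ be the part of the time $t$ which the route does not spend on unit 1. Then $H$ has mean at most $-\Delta\Theta$ and variance at most $2\Theta$, and $\Theta\ge n\tau$ for a route with $n$ links. For $2q=\min(1,\Delta/2)$ this gives $\E\,\e^{2qH}\le\e^{-q\Delta n\tau}$.

We group the routes along a path into cells, according to the integer parts of the ages at which they enter the links. Let $H_0$ belong to one fixed route of a cell. Any other route of the cell differs from it during a time of at most $2n+1$. So the mean and variance of $H-H_0$ are $O(n+1)$. The Cauchy--Schwarz and Jensen inequalities yield
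\begin{align*}
\E\Bigl(\int_{\rm cell}\e^H\Bigr)^q&\le\bigl(\E\,\e^{2qH_0}\bigr)^{1/2}\Bigl(\int_{\rm cell}\E\,\e^{H-H_0}\Bigr)^q\\
&\le K^{n+1}\e^{-\gamma n\tau},\qquad\gamma=q\Delta/2 .
\end{align*}
There are at most $K^n$ paths and, for $\tau\ge1$, at most $(t+1)^n/n!$ cells per path. Summation gives
\[
\E\bigl[x_i(t)/U_1(t,0)\bigr]^q\le K\exp\bigl[K(t+1)\,\e^{-\gamma\tau}\bigr].
\]
As in Sec.~IV\,A, this implies $\lm\le\lambda_*+K\e^{-\gamma\tau}/q$, which is (c).

\subsection{Non-Gaussian fluctuations and coupling phases}

\paragraph{General fluctuations.} Chaotic fluctuations are neither white nor Gaussian. We therefore replace $\sqrt{2D}\,\dot W_i$ by jointly stationary and ergodic signals $\eta_i(t)$, whose law may depend on $\tau$. Put
\[
b=\sqrt{2D\tau},\qquad S_i(t)=\frac1b\int_0^{\tau t}\eta_i(s)\,\dd s .
\]
We assume that, as $\tau\to\infty$, the $S_i$ converge jointly in law, locally uniformly, to independent standard Wiener processes. We also assume that $\max_{0\le t\le1}|S_i(t)|$ is uniformly integrable. Deterministic signals with these properties are admitted, and so is white noise.

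Let $\lambda_0\tau/b\to\xi\in\mathbb R$. We show that for each fixed network $G$, the ratio $\lm\tau/b$ has a limit $\Phi_G(\xi)$ which depends neither on the signals nor on the strengths. Moreover,
\begin{equation}
\Phi_G(\xi)\le\frac\xi2+\sqrt{\frac{\xi^2}{4}+c_d}\,,
\label{universal}
\end{equation}
and $\Phi_G(\xi)$ tends to the right side along every tree-like sequence.

We measure time in units of $\tau$. Each link then takes one time unit and has the strength $\kappa_e\tau$. The exponent of a route is $b$ times its \emph{gain}, the sum of the increments of $S_i(t)+(\lambda_0\tau/b)\,t$ over its stays.

Fix a noninteger $T>2N+2$ and a unit $i$. Let $V_{ii}$ be the integrated weight, and $L^-$ the largest gain, of the routes of duration $T$ from $i$ back to $i$. Let $L^+$ be the largest gain of all routes that begin in the first and end in the last time unit of $[0,T]$, on any units.

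The routes contributing to $\|\mathcal U(T)\|$ have at most $T+1$ links. Without their exponents, their integrated weight is at most $\sum_{n\le T+1}(\sigma\tau T)^n/n!\le(\sigma\tau)^{T+1}\e^T$. Here $\sigma$ is the largest accumulated input strength and $\sigma\tau\ge1$. Thus (i), (ii), stationarity and Eq.~\eqref{defLE} give
\begin{equation}
\frac{\E\ln V_{ii}}{b\,T}\le\frac{\lm\tau}{b}\le\frac{\E L^+}{T}+\frac{1+2\ln(\sigma\tau)}{b}.
\label{sandwich}
\end{equation}

By Skorokhod's representation we may assume that the $S_i$ converge almost surely, uniformly on $[0,T]$. A subscript $W$ refers to the limit. The number of stays is bounded, so the gains converge uniformly and $\E L^+\to\E L^+_W$. The routes whose limiting gain is within any given distance of $L_W^-$ have positive measure. Hence $\liminf b^{-1}\ln V_{ii}\ge L_W^-$. Fatou's lemma carries this over to the mean, because the route without links provides a uniformly integrable lower bound.

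Any route counted in $L^+$ is on some unit at an age in $[N,N+1]$, and again at an age in $[T-N-1,T-N]$. By strong connectivity, its two outer pieces can be replaced by pieces that start and end at $i$. This changes the gain by a bounded number of increments within two windows of length $N+1$. So $\E L_W^+-\E L_W^-$ is bounded uniformly in $T$. Letting $\tau\to\infty$ and then $T\to\infty$ in Eq.~\eqref{sandwich} shows that the limit exists and equals $\Phi_G=\lim_T\E L_W^+/T$.

We may now evaluate $\Phi_G$ with white noise and $\lambda_0=\xi b/\tau$. By Eq.~\eqref{law}, $\Lambda\tau/b$ tends to the right side of Eq.~\eqref{universal}, so (A) gives the inequality. For white noise, $L^+$ has the law of $L_W^+$ at every $\tau$. Equation~\eqref{sandwich} therefore gives
\[
\Phi_G\ge\frac{\lm\tau}{b}-\frac{1+2\ln(\sigma\tau)}{b},
\]
with an error that does not depend on the size of $G$. Applying (B) at fixed $\tau$ and then letting $\tau\to\infty$ completes the proof.

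\paragraph{Coupling phases.} Optical links carry phases. Let us replace $\kappa_e$ by $\kappa_e\e^{\mathrm i\varphi_e}$, with independent static phases of density
\[
\frac1{2\pi}\,\frac{1-a^2}{|\e^{\mathrm i\varphi}-a|^2},\qquad0<a<1 .
\]
For small $a$ this density is nearly uniform. The exponent averaged over the phases satisfies
\begin{equation}
\lm(a\kappa)\le\overline{\lm}\le\lm(\kappa),
\label{phases}
\end{equation}
where the outer terms refer to the positive strengths $a\kappa_e$ and $\kappa_e$.

The upper bound is the triangle inequality for the sum over routes. For the lower bound we use Herman's method \cite{Herman}. The operator $\mathcal U(t)$ is a polynomial in the couplings, so $\ln\|\mathcal U(t)\|$ is subharmonic in each of them. The density above is the Poisson kernel of the point $a$. Hence the phase average is at least the value at $a\kappa_e$. The quantities $2^{-k}\E\ln\|\mathcal U(2^k)\|$ decrease to $\lm$, and monotone convergence gives the claim.

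The constants in Eqs.~\eqref{law}, \eqref{both} and \eqref{universal} do not depend on the strengths. By Eq.~\eqref{phases}, they are therefore unchanged for the phase-averaged exponent.

\section{Summary}

We have extended the theory of strong and weak chaos from one fluctuating unit to networks. The root $\Lambda$ of Eq.~\eqref{char} bounds the maximal LE of every network of the form \eqref{model}, at all delays. It is the exact exponent in the limit of large tree-like networks.

For identical units, strong chaos and the transition region obey the single law \eqref{law}, and the multiplier of weak chaos is given by Eq.~\eqref{weak}. In the transition region, the law depends on the fluctuations only through $D$ and on the topology only through $d$. The exponential convergence known from a single unit in strong chaos persists in a finite network exactly if the largest sub-LE belongs to one unit.

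These results concern scalar linearizations whose fluctuations are independent between units, at least on the scale of the delay. The sub-LEs and $D$ are inputs of the theory. We have not derived them, or this independence, from the Lang--Kobayashi equations, and independence should not be expected for lasers in generalized synchronization. For small networks we have obtained two-sided bounds, but not the exact amplitude.

\appendix

\section{Divergence of a random cascade}

The following criterion is a version of a result of Lyons and Pemantle \cite{LP}. We include a proof which allows dependent weights and infinite moments.

Let $(A_\pi)_{\pi\in P}$ be a countable family of at least two positive random variables, with $\sum_\pi\E A_\pi^q>1$ for all $0<q\le1$. Attach an independent copy of the family to each word over $P$, and let $A_v$ be the product of the weights along the word $v$. Then $\sum_vA_v=\infty$ with positive probability.

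We retain only the first $K$ letters, and only weights in $[1/K,K]$. The corresponding sums $m_K(q)$ of $q$-th moments are continuous on $[0,1]$. They increase with $K$ to a limit larger than one at every point, including $q=0$. By compactness, some $m_K$ has a minimum $m_*>1$, attained at a point $q_*$.

Weighting the retained values of $\ln A_\pi$ by $A_\pi^{q_*}/m_*$ defines a probability law with bounded support and mean $\beta=m_K'(q_*)/m_*$. Let $p_n$ be the probability that a sum of $n$ independent variables with this law lies in $[n\beta,n\beta+\sqrt n]$. By the central limit theorem $\liminf p_n>0$; for a degenerate law $p_n=1$. The mean number of retained words of length $n$ with $A_v\ge\e^{n\beta}$ is at least
\[
p_n\,m_*^n\,\e^{-q_*(n\beta+\sqrt n)}.
\]

Since $q_*$ is a minimum, $\beta=0$ if $0<q_*<1$, $\beta\ge0$ if $q_*=0$, and $\beta\le0$ if $q_*=1$. In all three cases $\alpha=\e^{nq_*\beta}$ satisfies $\alpha\le\min(1,\e^{n\beta})$. For large $n$, the mean number $\nu$ of retained words of length $n$ with $A_v\ge\alpha$ therefore satisfies $\alpha\nu>1$.

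These words generate a Galton--Watson process with bounded offspring and mean $\nu>1$. With positive probability, the size of its $k$-th generation divided by $\nu^k$ has a positive limit. The total weight of that generation is then at least a constant times $(\alpha\nu)^k$, which diverges.

\end{document}
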